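\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zn}{\mathbb{Z}^n}
\newcommand{\zdd}{\mathbb{Z}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Wig}{\operatorname{Wig}}

\begin{document}

\title[A Short Proof of Spectral Invariance]{A Short Proof of the Spectral
Invariance of Quasi-Banach Algebras of Matrices and Pseudodifferential
Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

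\begin{abstract}
We give a short proof of the theorem of Gr\"ochenig, Pfeuffer and Toft that
the Weyl operators with symbols in $M^{\infty,r}$, $0<r\le1$, are
inverse-closed on every modulation space $M^p$, $r\le p\le\infty$. It rests on
one pointwise inequality, which also yields their stability and inversion
theorems for convolution-dominated matrices.
\end{abstract}

\maketitle

\section{Introduction}

An algebra of operators is spectrally invariant if it contains the inverse of
each of its members that is invertible as a bounded operator. The prototype is
Wiener's lemma on absolutely convergent Fourier series. For pseudodifferential
operators on $L^2(\rd)$, Beals~\cite{Be77} proved this property for the symbol
class $S^0_{0,0}$, and Sj\"ostrand~\cite{Sj95} for the larger class
$M^{\infty,1}$, whose elements need not be differentiable. Time-frequency
analysis explains both theorems through the off-diagonal decay of the operator
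in phase space~\cite{Gr06,GR08}.

Gr\"ochenig, Pfeuffer and Toft~\cite{GPT} extended Sj\"ostrand's theorem in two
directions. The symbol may lie in the quasi-Banach space $M^{\infty,r}$ with
$r<1$, and invertibility may be assumed on a modulation space other than $L^2$.
The purpose of this paper is to prove their theorem, in its full range of
exponents, by a much shorter argument.

The statement requires two definitions. For $z=(x,\xi)\in\rdd$ let
$\pi(z)g(t)=e^{2\pi i\xi\cdot t}g(t-x)$. Given a window $0\ne g\in\cS(\rd)$,
the \emph{short-time Fourier transform} of $f\in\cS'(\rd)$ is
$V_gf(z)=\langle f,\pi(z)g\rangle$. The distribution $f$ belongs to the
\emph{modulation space} $M^{p,q}(\rd)$, $0<p,q\le\infty$, if
\[
 \norm{f}_{M^{p,q}}=\Big(\int_{\rd}\Big(\int_{\rd}|V_gf(x,\xi)|^p\,dx
 \Big)^{q/p}d\xi\Big)^{1/q}<\infty ,
\]
where an infinite exponent stands for a supremum. We abbreviate $M^{p,p}$ to
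$M^p$. The \emph{Weyl operator} $\fa^w:\cS(\rd)\to\cS'(\rd)$ with symbol
$\fa\in\cS'(\rdd)$ is given, in the sense of distributions, by
\[
 \fa^wf(x)=\iint\fa\Big(\frac{x+y}2,\xi\Big)f(y)\,
 e^{2\pi i(x-y)\cdot\xi}\,dy\,d\xi .
\]
Throughout, $r\in(0,1]$ is fixed; it is called $p_0$ in~\cite{GPT}.

\begin{tm}[Spectral invariance]\label{tm:main}
Let $\fa\in M^{\infty,r}(\rdd)$. If $\fa^w$ is invertible on $M^p(\rd)$ for
one exponent $p\in[r,\infty]$, then its inverse is a Weyl operator $\fb^w$ with
$\fb\in M^{\infty,r}(\rdd)$.
\end{tm}

The same $\fb^w$ inverts $\fa^w$ on the whole scale of modulation spaces.

\begin{tm}[Invertibility on all modulation spaces]\label{tm:scale}
Under the hypotheses of Theorem~\ref{tm:main}, $\fa^w$ is invertible on
$M^{s,q}(\rd)$ for all $s,q\in[r,\infty]$.
\end{tm}

These are Theorems 1.1, 1.2 and 4.10 of~\cite{GPT}, where the last two are
stated for finite $s$ and $q$.

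\vspace{3mm}
\textbf{Methods.} We show that a lower bound in one norm implies a
\emph{pointwise} lower bound. For matrices over $\zn$ this reads as follows.

\begin{tm}\label{tm:model}
Let $A=(a_{kl})_{k,l\in\zn}$ satisfy $|a_{kl}|\le h(k-l)$ with
$h\in\ell^r(\zn)$, and let $A$ be bounded from below on $\ell^p(\zn)$ for one
$p\in[r,\infty]$. Then there is a non-negative $\omega\in\ell^1(\zn)$ with
\[
 |c|^r\le\omega*|Ac|^r\qquad\text{for all }c\in\ell^\infty(\zn).
\]
\end{tm}

Taking norms shows that $A$ is bounded from below on every $\ell^q$, $q\ge r$.
If $A$ is invertible, the choice $Ac=\delta_l$ gives the off-diagonal decay of
$A^{-1}$.

The scheme of the proof, namely to localize, commute and sum a geometric
series, is Sj\"ostrand's~\cite{Sj95}. It is also used in~\cite{GOR15,GPT},
where one localizes with a compactly supported partition of unity and then has
to estimate the commutator between every pair of pieces. We localize instead
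with the translates of $\varphi(k)=e^{-\varepsilon|k|}$. The difference of two
such translates is at most a small multiple of their sum. Hence the commutator
is controlled directly by the localized norms that are being estimated. In
comparison with~\cite{GPT}:
\begin{itemize}
\item[(i)] one computation replaces the seven lemmas on norm equivalences and
Schur norms of commutators;
\item[(ii)] all exponents are treated at once, and the Banach space case is not
quoted from elsewhere;
\item[(iii)] stability and the decay of the inverse are read off from the same
inequality;
\item[(iv)] the inequality applies to the short-time Fourier transform itself,
so that Theorem~\ref{tm:main} requires neither Gabor frames nor a passage
through $L^2$ and Sj\"ostrand's theorem.
\end{itemize}
No version of Wiener's lemma is assumed. We quote only the basic facts (a)--(d)
in Section~\ref{sec:pdo}, which serve to set up the spaces and the operators.

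\vspace{3mm}
\textbf{Related results.} For $r=1$, the inversion theorem for matrices is due,
among others, to Baskakov~\cite{Ba90}, Kurbatov (see~\cite{Ku99}) and
Sj\"ostrand~\cite{Sj95}, and the stability theorem can be found
in~\cite{SS09,GOR15}. A well-known route deduces the inversion theorem from the
operator-valued Wiener lemma of Bochner and Phillips~\cite{BP42}, which rests
on Banach algebra theory. Cordero and Giacchi~\cite{CG22} and Dabhi and
Solanki~\cite{DS25} carried this route over to $r<1$, with weights, assuming
invertibility on Hilbert space. A brief argument by banded approximation, for
$r=1$ and $p=2$, is given in \cite[Theorem~3.1]{BL10}; its last step, however,
takes for granted that the inverses of the approximants converge in the norm of
the algebra, which amounts to the assertion. For the full range of exponents we
know of no earlier proof other than that of~\cite{GPT}.

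Several further ingredients are borrowed. Exponential weights are familiar from
the Combes--Thomas method~\cite{CT73}. There the operator is conjugated by the
weight, which requires exponential off-diagonal decay; we never divide by the
weight. Fang and Tien~\cite[Section~5.2]{FT26} use polynomially decaying
cut-offs to transfer lower bounds to $\ell^\infty$ for rapidly decaying
matrices. The decomposition of integral operators along unit cubes is
classical~\cite{Ku99}, and Fulsche~\cite{Fu23} studies the algebra of
continuous phase-space kernels in the Banach space case. The description of the
symbol class in Lemma~\ref{lem:diag} is due to Gr\"ochenig~\cite{Gr06} for
$r=1$ and to Bastianoni and Cordero~\cite{BC22} in general. Finally, the device
of extending an operator by the identity on a complement of the range of the
transform is taken from~\cite{GPT}; compare also \cite[Theorem~7.1]{GHOR}.

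\vspace{3mm}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:matrix} contains
the pointwise inequality and its consequences for matrices.
Theorems~\ref{tm:main} and~\ref{tm:scale} are derived in
Section~\ref{sec:pdo}. Two known lemmas used there are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\lesssim$ for an inequality up to a constant factor, and $\asymp$ for
two-sided inequalities of this kind. Powers of sequences and inequalities
between them are understood pointwise. An operator $A$ is \emph{bounded from
below} if $\norm{f}\lesssim\norm{Af}$, and \emph{invertible} if it has a
bounded two-sided inverse.

\subsection{Sequence spaces}
Let $\norm{\cdot}_p$ be the quasi-norm of $\ell^p$. On $\zdd$ we also use the
mixed quasi-norm $\norm{\cdot}_{p,q}$, with the inner $\ell^p$-sum over the
first $d$ variables.

\begin{lemma}\label{lem:seq}
Let $p,q\in[r,\infty]$, and let $\norm{\cdot}$ be $\norm{\cdot}_p$ or
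$\norm{\cdot}_{p,q}$. For non-negative sequences on $\zn$ we have:
\begin{itemize}
\item[(i)] $\norm{\sum_ia_i}^r\le\sum_i\norm{a_i}^r$. In particular,
$\norm{a}\le\norm{a}_r$ and $\norm{h*a}\le\norm{h}_r\norm{a}$.
\item[(ii)] If $a^r\le\omega*b^r$, then
$\norm{a}^r\le\norm{\omega}_1\norm{b}^r$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $\norm{a}^r$ is the norm of $a^r$ in the translation-invariant
Banach space $\ell^{p/r}$ or $\ell^{p/r,q/r}$. Apply the triangle inequality in
that space, using $(\sum_ia_i)^r\le\sum_ia_i^r$ for~(i).
\end{proof}

\subsection{Amalgam spaces}
Let $Q_k=k+[0,1)^n$ for $k\in\zn$, and write $\fl{x}=k$ if $x\in Q_k$. For a
Borel function $F$ on a Borel set $X\subseteq\rn$ put
\[
 F^\sharp(k)=\sup_{x\in X\cap Q_k}|F(x)|,\qquad
 \norm{F}_{W^p}=\norm{F^\sharp}_p ,
\]
with $\sup\emptyset=0$. The functions with $\norm{F}_{W^p}<\infty$ form the
Wiener amalgam space $W^p(X)$. Thus $W^\infty(X)$ is the space of bounded Borel
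functions, and it contains every $W^p(X)$. For $p\ge r$ the functional
$\norm{\cdot}_{W^p}^r$ is subadditive, by Lemma~\ref{lem:seq}(i).

A set $\Lambda\subseteq\rn$ is \emph{relatively separated} if
$N_\Lambda=\sup_k\operatorname{card}(\Lambda\cap Q_k)$ is finite. In this case
$W^p(\Lambda)=\ell^p(\Lambda)$, and
\begin{equation}\label{eq:relsep}
 \norm{c}_{W^p}\le\norm{c}_p\le N_\Lambda^{1/r}\norm{c}_{W^p},
 \qquad p\in[r,\infty].
\end{equation}

\section{Spectral Invariance of Convolution-Dominated Operators}
\label{sec:matrix}

The following notion covers both matrices and integral operators.

\begin{definition}
Let $X,Y\subseteq\rn$ be Borel sets. A linear map
$A:W^\infty(X)\to W^\infty(Y)$ is \emph{convolution-dominated} if there is a
non-negative $h\in\ell^r(\zn)$ with
\begin{equation}\label{eq:dom}
 (AF)^\sharp\le h*F^\sharp\qquad\text{for all }F\in W^\infty(X).
\end{equation}
\end{definition}

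These operators form a vector space, which contains the identity if $X=Y$. By
Lemma~\ref{lem:seq}(i) they are bounded from $W^p(X)$ to $W^p(Y)$ for every
$p\in[r,\infty]$.

\subsection{A pointwise lower bound}
The next theorem is the core of the paper. Theorem~\ref{tm:model} is the case
$X=Y=\zn$, in which $F^\sharp=|F|$.

\begin{tm}\label{tm:key}
Let $A$ be convolution-dominated and bounded from below as a map
$W^p(X)\to W^p(Y)$ for one $p\in[r,\infty]$. Then there is a non-negative
$\omega\in\ell^1(\zn)$ such that
\begin{equation}\label{eq:key}
 (F^\sharp)^r\le\omega*\big((AF)^\sharp\big)^r
 \qquad\text{for all }F\in W^\infty(X).
\end{equation}
\end{tm}

\begin{proof}
Rescale $A$ so that $\norm{G}_{W^p}\le\norm{AG}_{W^p}$ for $G\in W^p(X)$, and
take $h$ as in~\eqref{eq:dom}. Put
\[
 \varphi(k)=e^{-\varepsilon|k|},\qquad
 \mu(k)=h(k)^r\,(1-\varphi(k))^r,\qquad k\in\zn .
\]
By dominated convergence we can fix $\varepsilon>0$ so small that
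$\norm{\mu}_1\le1/4$. The smaller of the numbers $\varphi(i-k)$ and
$\varphi(i)$ is at least $\varphi(k)$ times the larger one. Hence
\begin{equation}\label{eq:phi}
 |\varphi(i-k)-\varphi(i)|\le(1-\varphi(k))\big(\varphi(i-k)+\varphi(i)\big),
 \qquad i,k\in\zn .
\end{equation}

\emph{Localization.} Let $F\in W^\infty(X)$. For $m\in\zn$ define
\[
 \varphi_m(x)=\varphi(\fl{x}-m),\qquad u(m)=\norm{\varphi_mF}_{W^p}^r .
\]
Then $F^\sharp(m)^r\le u(m)\le\norm{\varphi}_p^r\norm{F}_{W^\infty}^r$. In
particular, $\varphi_mF\in W^p(X)$ and $u$ is bounded.

\emph{The commutator.} Let $E_m=A(\varphi_mF)-\varphi_mAF$. On $Y\cap Q_j$ the
function $\varphi_m$ has the constant value $\varphi(j-m)$, so $E_m$ agrees
there with $A\big((\varphi_m-\varphi(j-m))F\big)$. By~\eqref{eq:dom}, and
by~\eqref{eq:phi} with $i=j-m$,
\begin{align*}
 E_m^\sharp(j)
 &\le\sum_kh(k)\,|\varphi(j-k-m)-\varphi(j-m)|\,F^\sharp(j-k)\\
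 &\le\sum_kh(k)(1-\varphi(k))
   \Big((\varphi_mF)^\sharp(j-k)+(\varphi_{m-k}F)^\sharp(j-k)\Big).
\end{align*}
Take the $\ell^p$-quasi-norm in $j$. Lemma~\ref{lem:seq}(i) gives
\[
 \norm{E_m}_{W^p}^r\le\sum_k\mu(k)\big(u(m)+u(m-k)\big)=(\nu*u)(m),
\]
where $\nu=\norm{\mu}_1\delta_0+\mu$ satisfies $\norm{\nu}_1\le1/2$.

\emph{Iteration.} Put $b=((AF)^\sharp)^r$. The lower bound for $A$ and the
inequality $\norm{\cdot}_p\le\norm{\cdot}_r$ yield
\[
 u(m)\le\norm{A(\varphi_mF)}_{W^p}^r
 \le\norm{\varphi_mAF}_{W^r}^r+\norm{E_m}_{W^p}^r
 \le(\varphi^r*b)(m)+(\nu*u)(m).
\]
Substituting this inequality into itself, we obtain for every $N\ge1$
\[
 (F^\sharp)^r\le u\le\sum_{l=0}^{N-1}\nu^{*l}*\varphi^r*b
 +2^{-N}\norm{u}_\infty ,
\]
where $\nu^{*0}=\delta_0$. Letting $N\to\infty$ proves~\eqref{eq:key} with
$\omega=\sum_{l\ge0}\nu^{*l}*\varphi^r$. This sequence does not depend on $F$,
and $\norm{\omega}_1\le2\norm{\varphi^r}_1<\infty$.
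\end{proof}

\subsection{Stability and inversion of matrices}
We now recover Theorems 3.5, 3.14 and 3.15 of~\cite{GPT}. They will not be
needed in Section~\ref{sec:pdo}.

For relatively separated sets $\Lambda,\Pi\subseteq\rn$, let
$\cC^r(\Lambda,\Pi)$ be the class of matrices
$A=(a_{\lambda\rho})_{\lambda\in\Lambda,\rho\in\Pi}$ such that
\[
 |a_{\lambda\rho}|\le h(\fl{\lambda}-\fl{\rho})
 \qquad\text{for some non-negative }h\in\ell^r(\zn).
\]
Such a matrix satisfies~\eqref{eq:dom} with $N_\Pi h$ in place of $h$.

\begin{rem}
In~\cite{GPT} the class is defined by $|a_{\lambda\rho}|\le H(\lambda-\rho)$
with $H\in W(C_b,L^r)$, that is, with $H$ continuous and $H^\sharp\in\ell^r$.
The definitions agree, because $\lambda-\rho$ lies in
$\fl{\lambda}-\fl{\rho}+[-1,1]^n$. Given $H$, take
$h(k)=\sup_{k+[-1,1]^n}|H|$. Given $h$, take $H=\sum_kh(k)\psi(\cdot-k)$, where
$\psi\in C_c(\rn)$ is non-negative and equals $1$ on $[-1,1]^n$.
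\end{rem}

\begin{tm}\label{tm:matrix}
Let $A\in\cC^r(\Lambda,\Pi)$ and $p\in[r,\infty]$.
\begin{itemize}
\item[(i)] If $A:\ell^p(\Pi)\to\ell^p(\Lambda)$ is bounded from below, then
$\norm{c}_q\le C\norm{Ac}_q$ for all $q\in[r,\infty]$ and $c\in\ell^q(\Pi)$,
with $C$ independent of $q$.
\item[(ii)] If $A:\ell^p(\Pi)\to\ell^p(\Lambda)$ is invertible, then
$A^{-1}\in\cC^r(\Pi,\Lambda)$, and $A:\ell^q(\Pi)\to\ell^q(\Lambda)$ is
invertible for all $q\in[r,\infty]$.
\end{itemize}
\end{tm}

\begin{proof}
By~\eqref{eq:relsep}, Theorem~\ref{tm:key} applies in both cases. Together with
Lemma~\ref{lem:seq}(ii) it gives~(i), with $C=(N_\Pi\norm{\omega}_1)^{1/r}$.

For (ii), let $B=(b_{\rho\lambda})$ be the matrix with columns
$A^{-1}\delta_\lambda$. For $F=A^{-1}\delta_\lambda$, inequality~\eqref{eq:key}
says that $|b_{\rho\lambda}|^r\le\omega(\fl{\rho}-\fl{\lambda})$. Thus
$B\in\cC^r(\Pi,\Lambda)$. The matrix product $AB$ is the identity, so
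$A(Bc)=c$ for all $c\in\ell^\infty(\Lambda)$ by absolute convergence. Since
$A$ is injective on $\ell^\infty(\Pi)$ by~(i), $B$ is its two-sided inverse
there. Both matrices are bounded on $\ell^q$ for every $q\ge r$, and (ii)
follows.
\end{proof}

\section{Spectral Invariance of Pseudodifferential Operators}\label{sec:pdo}

We shall apply Theorem~\ref{tm:key} with $X=Y=\rdd$, and we write
$W^p=W^p(\rdd)$.

\subsection{Modulation spaces}
We use two standard facts; see \cite[Chapter~11]{Gr01}, and \cite{GS04} for
exponents below $1$.
\begin{itemize}
\item[(a)] Different windows give the same space $M^{p,q}$, with equivalent
quasi-norms. The embeddings $\cS\subseteq M^{p,q}\subseteq\cS'$ are continuous.
\end{itemize}
We therefore fix $g(t)=2^{d/4}e^{-\pi|t|^2}$ and put $V=V_g$.
\begin{itemize}
\item[(b)] $M^\infty$ is the dual of $M^1$, and $\cS$ is weak-$*$ dense in it.
For $F\in W^\infty$ define $V^*F\in M^\infty$ by
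$\langle V^*F,f\rangle=\int F\,\overline{Vf}$, $f\in M^1$. Then the inversion
formula $V^*V=I$ holds on $M^\infty$.
\end{itemize}
The following known lemma (cf.~\cite{GS04}) is proved in
Appendix~\ref{app}.

\begin{lemma}\label{lem:mean}
Let $f\in\cS'(\rd)$ and $p,q\in[r,\infty]$. With constants independent of $f$
and $z$,
\begin{itemize}
\item[(i)] $|Vf(z)|^r\lesssim\int_{B_1(z)}|Vf|^r$ for all $z\in\rdd$;
\item[(ii)] $\norm{f}_{M^{p,q}}\asymp\norm{(Vf)^\sharp}_{p,q}$. In particular,
$\norm{f}_{M^p}\asymp\norm{Vf}_{W^p}$ and $M^{p,q}\subseteq M^\infty$.
\end{itemize}
\end{lemma}

\subsection{Weyl operators and almost diagonalization}
From \cite[Chapter~14]{Gr01} we take the kernel theorem and the basic
boundedness result.
\begin{itemize}
\item[(c)] Every continuous linear map $\cS(\rd)\to\cS'(\rd)$ equals $\fa^w$
for some $\fa\in\cS'(\rdd)$. Its formal adjoint is $\bar\fa^w$.
\item[(d)] If $\fa\in M^{\infty,1}(\rdd)$, then $\fa^w$ and $\bar\fa^w$ extend
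to bounded operators on $M^1$.
\end{itemize}
For $\fa\in M^{\infty,1}$ one extends $\fa^w$ to $M^\infty$, as usual, as the
adjoint of $\bar\fa^w:M^1\to M^1$. This extension is weak-$*$ continuous, and
$\fa^w$ acts on $M^{p,q}$ by restriction.

With any $\fa\in\cS'(\rdd)$ we associate the kernel
\[
 K_\fa(z,\zeta)=\langle\fa^w\pi(\zeta)g,\pi(z)g\rangle
 =V\big(\fa^w\pi(\zeta)g\big)(z),\qquad z,\zeta\in\rdd .
\]
Its decay characterizes the symbol class \cite{Gr06,BC22}. A proof is included
in Appendix~\ref{app}.

\begin{lemma}[Almost diagonalization]\label{lem:diag}
A symbol $\fa\in\cS'(\rdd)$ belongs to $M^{\infty,r}(\rdd)$ if and only if
there is a non-negative $h_\fa\in\ell^r(\zdd)$ with
\[
 |K_\fa(z,\zeta)|\le h_\fa(\fl{z}-\fl{\zeta}),\qquad z,\zeta\in\rdd .
\]
\end{lemma}

In particular $M^{\infty,r}\subseteq M^{\infty,1}$. The symbol $1$ of the
identity belongs to $M^{\infty,r}$, because
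$|K_1(z,\zeta)|=e^{-\pi|z-\zeta|^2/2}$.

\subsection{Phase-space formulation}
For $\fa\in M^{\infty,r}$ and $F\in W^\infty$ the definitions give
\[
 (V\fa^wV^*F)(z)=\langle V^*F,\bar\fa^w\pi(z)g\rangle
 =\int_{\rdd}K_\fa(z,\zeta)F(\zeta)\,d\zeta .
\]
Splitting the integral into unit cubes, we find
\begin{equation}\label{eq:lift}
 (V\fa^wV^*F)^\sharp\le h_\fa*F^\sharp .
\end{equation}
Thus $V\fa^wV^*$ is convolution-dominated. We combine~\eqref{eq:lift} with
Lemmas~\ref{lem:seq}(i) and~\ref{lem:mean}(ii), once for $\fa=1$ and once for
$F=Vf$. This shows that
\begin{equation}\label{eq:bounded}
 \norm{V^*F}_{M^p}\lesssim\norm{F}_{W^p},\qquad
 \norm{\fa^wf}_{M^{p,q}}\lesssim\norm{f}_{M^{p,q}},\qquad p,q\in[r,\infty].
\end{equation}

\subsection{Spectral invariance}
Theorem~\ref{tm:key} now carries over to Weyl operators.

\begin{prop}\label{prop:pointwise}
Let $\fa\in M^{\infty,r}(\rdd)$, and let $\fa^w$ be bounded from below on $M^p$
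for one $p\in[r,\infty]$. Then there is a non-negative $\omega\in\ell^1(\zdd)$
such that
\begin{equation}\label{eq:pointwise}
 \big((Vf)^\sharp\big)^r\le\omega*\big((V\fa^wf)^\sharp\big)^r
 \qquad\text{for all }f\in M^\infty .
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{eq:lift}, the operator $A=I+V(\fa^w-I)V^*$ is convolution-dominated.
Since $V^*V=I$, it satisfies
\[
 AV=V\fa^w\qquad\text{and}\qquad V^*A=\fa^wV^* .
\]
Let $F\in W^p$. Then $V^*F\in M^p$, and the hypothesis and~\eqref{eq:bounded}
give
\[
 \norm{V^*F}_{M^p}\lesssim\norm{\fa^wV^*F}_{M^p}=\norm{V^*AF}_{M^p}
 \lesssim\norm{AF}_{W^p}.
\]
Now $F=AF-V(\fa^w-I)V^*F$, and $V(\fa^w-I)$ is bounded from $M^p$ to $W^p$.
Hence $\norm{F}_{W^p}\lesssim\norm{AF}_{W^p}$. So Theorem~\ref{tm:key} applies
to $A$, and~\eqref{eq:key} for $F=Vf$ is~\eqref{eq:pointwise}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{tm:main} and~\ref{tm:scale}]
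By (a) and (c), the inverse of $\fa^w$ on $M^p$ agrees on $\cS$ with $\fb^w$
for some $\fb\in\cS'(\rdd)$. Fix $\zeta\in\rdd$ and let
$f=\fb^w\pi(\zeta)g\in M^p$. Then $Vf=K_\fb(\cdot,\zeta)$ and
$V\fa^wf=K_1(\cdot,\zeta)$, so~\eqref{eq:pointwise} yields
\[
 |K_\fb(z,\zeta)|^r\le(\omega*h_1^r)(\fl{z}-\fl{\zeta}).
\]
Since $\omega*h_1^r\in\ell^1$, Lemma~\ref{lem:diag} shows that
$\fb\in M^{\infty,r}(\rdd)$.

The identity $\fa^w\fb^w=I$ extends from $\cS$ to $M^\infty$ by weak-$*$
continuity. By~\eqref{eq:pointwise}, $\fa^w$ is injective on $M^\infty$, so
$\fb^w$ is its two-sided inverse there. By~\eqref{eq:bounded}, both operators
are bounded on $M^{s,q}$ for all $s,q\in[r,\infty]$. They are therefore inverse
to each other on each of these spaces, including $M^p$.
\end{proof}

\begin{rem}
Proposition~\ref{prop:pointwise} and Lemma~\ref{lem:seq}(ii) also give a
stability result: if $\fa\in M^{\infty,r}$ and $\fa^w$ is bounded from below on
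one $M^p$ with $p\in[r,\infty]$, then it is bounded from below on $M^{s,q}$ for
all $s,q\in[r,\infty]$.
\end{rem}

\appendix

\section{Proofs of two known lemmas}\label{app}

Put $R=1+\sqrt{2d}$.

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
(i) Replacing $f$ by $\pi(-z)f$, we may assume that $z=0$. We have
$Vf(x,\xi)=e^{-\pi|x|^2}G(x-i\xi)$, where $G(\eta)$ is the value of $f$ on the
test function $t\mapsto g(t)e^{2\pi t\cdot\eta}$. The function $G$ is entire on
$\mathbb{C}^d$, so $|G|^r$ is subharmonic. Therefore
\[
 |Vf(0)|^r=|G(0)|^r\le\frac1{|B_1(0)|}\int_{B_1(0)}|G|^r
 \le\frac{e^{\pi r}}{|B_1(0)|}\int_{B_1(0)}|Vf|^r .
\]

(ii) The step function $S(z)=(Vf)^\sharp(\fl{z})$ has
$\norm{S}_{L^{p,q}}=\norm{(Vf)^\sharp}_{p,q}$. By~(i),
\[
 |Vf|^r\le S^r\lesssim\mathbf{1}_{B_R(0)}*|Vf|^r .
\]
Take norms in $L^{p/r,q/r}$ and use Minkowski's integral inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diag}]
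In terms of the Wigner distribution
\[
 \Wig(f_1,f_2)(x,\xi)=\int_{\rd}f_1(x+t/2)\,\overline{f_2(x-t/2)}\,
 e^{-2\pi it\cdot\xi}\,dt ,
\]
the definition of $\fa^w$ reads
$\langle\fa^wf_2,f_1\rangle=\langle\fa,\Wig(f_1,f_2)\rangle$ for
$f_1,f_2\in\cS$. Let $\Phi=\Wig(g,g)$, a Gaussian on $\rdd$, and let
$J(x,\xi)=(\xi,-x)$. A shift of the variable $t$ shows that
\[
 \Wig(\pi(z)g,\pi(\zeta)g)(y)
 =\gamma\,e^{2\pi iJ(z-\zeta)\cdot y}\,\Phi\Big(y-\frac{z+\zeta}2\Big),
 \qquad y\in\rdd ,
\]
where $\gamma=\gamma(z,\zeta)$ has modulus one. Hence
$|K_\fa(z,\zeta)|=|V_\Phi\fa(\frac{z+\zeta}2,J(z-\zeta))|$, and
\[
 H(v):=\sup_{\zeta\in\rdd}|K_\fa(\zeta+v,\zeta)|
 =\sup_{y\in\rdd}|V_\Phi\fa(y,Jv)| .
\]
Thus $\fa\in M^{\infty,r}$ means precisely that $H\in L^r(\rdd)$.

Recall that $z-\zeta\in\fl{z}-\fl{\zeta}+[-1,1]^{2d}$. If $h_\fa$ exists, it
follows that $H^r\le\sum_kh_\fa(k)^r\mathbf{1}_{k+[-1,1]^{2d}}$, and so
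$H\in L^r$. Conversely, let $H\in L^r$. Lemma~\ref{lem:mean}(i), applied to
$f=\fa^w\pi(\zeta)g$, gives
\[
 |K_\fa(z,\zeta)|^r\le C\int_{B_1(z-\zeta)}H^r
 \le C\int_{B_R(\fl{z}-\fl{\zeta})}H^r .
\]
We may therefore take $h_\fa(k)^r=C\int_{B_R(k)}H^r$, which is summable over
$k\in\zdd$.
\end{proof}

\end{document}
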